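\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\law}{\xrightarrow{\mathrm d}}
\DeclareMathOperator{\sgn}{sgn}
\title{The Elephant Takes Its Leave:\\A Short Proof of the Superdiffusive Last-Return Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
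\maketitle

\begin{abstract}
Let $T_0$ be the last zero of an elephant random walk $(S_n)$ with memory parameter $p\in(3/4,1)$. Put $a=2p-1$, and let $f_a(0)$ be the density at zero of $\lim S_n/n^a$. Trinas recently proved that
\[
 \Pp(T_0\geq n)\sim f_a(0)\sqrt{\frac{8}{\pi(2a-1)}}\,n^{-(a-1/2)},
\]
and that the last visit to any nonempty finite set has the same tail. We give a short elementary proof. One Taylor expansion shows that the normal distribution function, evaluated at $\sqrt{2a-1}\,S_n/\sqrt n$, is a martingale up to an error $O(n^{-2})$ per step. Optional stopping then gives the probability that a given zero is the last one. This determines the asymptotics of the point probabilities $\Pp(T_0=m)$, and the tail follows by summation. No central limit theorem, invariance principle or concentration inequality is needed for this. We also recover the extension to targets of size $o(\sqrt n)$ and, with one scalar Gaussian limit, the joint conditional law of the position, the next return and the last return.
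\end{abstract}

\section{Introduction}
The elephant random walk (ERW) of \citet{ST} starts at $S_0=0$, steps to $+1$ with probability $q\in[0,1]$, and steps to $-1$ otherwise. At each later time it recalls one of its earlier steps, chosen uniformly, and takes the same step with probability $p$ or the opposite step with probability $1-p$. Its behavior changes at $p=3/4$. Above this value the walk is superdiffusive \citep{BB,CGS,Bercu} and transient \citep{CP,Qin}, so it has a last zero. For the zeros in the diffusive regime, see \citet{Bertoin}.

We work under the standing assumptions
\[
 3/4<p<1,\qquad a=2p-1,\qquad \delta=2a-1>0.
\]
Then $S_n/n^a$ has an almost-sure limit with a positive continuous density (Proposition~\ref{prop:known}). The value of this density at zero is the same for every $q$, and we denote it by $f_a(0)$. For $F\subset\Z$, let $T_F=\sup\{m\geq0:S_m\in F\}$, where $\sup\varnothing=0$, and write $T_0=T_{\{0\}}$.

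The walk is at zero at a large even time $m$ with probability of order $m^{-a}$. We will see that it then leaves for good with probability of order $m^{-1/2}$. Multiplying the two gives the following result.

\begin{theorem}\label{thm:tail}
The distribution of $T_0$ does not depend on $q$, and as $m\to\infty$ through even integers,
\begin{equation}\label{eq:local}
 \Pp(T_0=m)\sim f_a(0)\sqrt{\frac{8\delta}{\pi}}\,m^{-(a+1/2)}.
\end{equation}
If $F\subset\Z$ is finite and nonempty, then $T_F<\infty$ almost surely,
\begin{equation}\label{eq:tail}
 \Pp(T_F\geq n)\sim f_a(0)\sqrt{\frac{8}{\pi\delta}}\,n^{-(a-1/2)},
\end{equation}
and for $r>0$ the moment $\E[T_F^r]$ is finite exactly when $r<a-1/2$. If $0\leq\rho_n=o(\sqrt n)$, then \eqref{eq:tail} holds uniformly over the nonempty sets $F\subseteq[-\rho_n,\rho_n]\cap\Z$.
\end{theorem}

Apart from \eqref{eq:local}, which appears to be new, this is Theorem~1.1 and Corollary~8.2 of \citet{Trinas}. Our purpose is to give a simpler proof.

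We also reprove the second theorem of that paper \citep[Theorem~1.2]{Trinas}. Write
\[
 \tau_n=\inf\{m\geq n:S_m=0\},\qquad E_n=\{T_0\geq n\}.
\]
Take four independent random variables: a uniform variable $U$ on $(0,1)$, a variable $R$ with density $re^{-r^2/2}$ on $(0,\infty)$, a fair sign $\varepsilon$, and an arcsine variable $A$ on $(0,1)$.

\begin{theorem}\label{thm:joint}
Under $\Pp(\,\cdot\mid E_n)$, as $n\to\infty$,
\begin{equation}\label{eq:joint}
 \left(\frac{S_n}{\sqrt n},\frac{\tau_n}{n},\frac{T_0}{\tau_n}\right)
 \law\left(\frac{\varepsilon UR}{\sqrt\delta},(1-U^2)^{-1/\delta},A^{-1/\delta}\right).
\end{equation}
\end{theorem}

To obtain \eqref{eq:tail}, \citet{Trinas} conditions on $S_n$ and averages the probability of a later zero over all positions. That probability is found from a functional central limit theorem and an estimate on late hits, or alternatively from a Gaussian limit and reflection. The average is evaluated with the local limit theorem of \citet{TV} and the Azuma--Hoeffding inequality. For other targets, the hitting analysis is repeated with a moving boundary.

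We decompose at the last zero instead:
\begin{equation}\label{eq:lastexit}
 \Pp(T_0=m)=\Pp(S_m=0)\,\Pp(S_k\neq0\text{ for all }k>m\mid S_m=0).
\end{equation}
There is then no average over positions. The second factor tends to zero, so a weak limit theorem does not give its asymptotics. We obtain them by optional stopping for one bounded function of $S_n/\sqrt n$, with an error $O(1/m)$ over the whole future (Lemma~\ref{lem:stopping}). The same lemma shows that a late visit to one site near the origin is very likely to be followed by a visit to any other. Hence all targets have the same tail.

The ingredients have well-known antecedents. Last-exit decompositions are classical. In their study of the last tie in nonlinear P\'olya urns, \citet[Section~4.3.2]{JFRT} use one for unequal fitnesses, where the escape probability has a positive limit. For equal fitnesses they prove a tail analogous to \eqref{eq:tail} by an invariance principle. Expanding a test function to obtain an approximate martingale is the method of \citet{Lamperti}. See \citet{DKW} for test functions modeled on diffusions, and \citet{MV} for recurrence criteria when the drift depends on time. The derivative of our test function is, up to a constant, the Gaussian weight used for exit times of the ERW by \citet[Proposition~3.7]{QinCover} and \citet[Section~3]{Mohamed}.

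Section~\ref{sec:model} fixes notation and states the known results we need. Sections~\ref{sec:martingale} and~\ref{sec:tail} contain the proof of Theorem~\ref{thm:tail}, and Section~\ref{sec:joint} that of Theorem~\ref{thm:joint}. Appendix~\ref{app:local} proves the case of the local limit theorem that we use, so Proposition~\ref{prop:known} is the only result on the ERW taken without proof.

\section{The model and its superdiffusive limit}\label{sec:model}
Unless stated otherwise, the constant $C$ and the constants implicit in $O(\cdot)$ depend only on $a$. The standard normal distribution function is denoted by $\Phi$.

Let $X_m=S_m-S_{m-1}\in\{-1,1\}$, and let $(\F_m)$ be the natural filtration. Exactly $(m+S_m)/2$ of the first $m$ steps are positive, so
\begin{equation}\label{eq:transition}
 \Pp(X_{m+1}=\pm1\mid\F_m)=\frac12\left(1\pm\frac{aS_m}{m}\right),\qquad m\geq1.
\end{equation}
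The position is therefore a Markov chain with time-dependent transitions, which are invariant under $S\mapsto-S$. Following \citet{Trinas}, call $(n,x)$ \emph{admissible} when $n\geq1$ and $x\in\{-n,-n+2,\ldots,n\}$. Write $\Pp_{n,x}$ for the law of the chain $(S_m)_{m\geq n}$ started from $S_n=x$. Under this law, $\tau_n$ and $T_0$ are the first and last zeros of $(S_m)_{m\geq n}$.

The two assertions below are \citet[Theorem~3.7]{Bercu} and part of \citet[Theorem~1.3]{GLR}. They are already needed to define the constant in Theorem~\ref{thm:tail}.

\begin{proposition}\label{prop:known}
The sequence $S_n/n^a$ converges almost surely to a random variable $\LL$. The law of $\LL$ has a positive continuous density $f_{q,a}$ on $\R$.
\end{proposition}

The walks with first step $+1$ and $-1$ are mirror images in law. Hence neither $f_a(0):=f_{q,a}(0)$ nor the law of $T_0$ depends on $q$. Since $\LL\neq0$ almost surely and $a>1/2$,
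\begin{equation}\label{eq:escape}
 S_m/\sqrt m\longrightarrow+\infty\quad\text{or}\quad S_m/\sqrt m\longrightarrow-\infty,
 \qquad\text{almost surely}.
\end{equation}
In particular $T_F<\infty$ almost surely for finite $F$. When $q=1/2$, every admissible state is reached with positive probability, so \eqref{eq:escape} also holds under every $\Pp_{n,x}$.

The next lemma is a special case of \citet[Theorem~3.1]{TV}; a proof is given in Appendix~\ref{app:local}. Theorem~\ref{thm:tail} uses it only at $x=0$.

\begin{lemma}\label{lem:llt}
For each $K>0$, $n^a\Pp(S_n=x)\to2f_a(0)$ uniformly over $|x|\leq K\sqrt n$ with $x\equiv n\pmod2$.
\end{lemma}

\section{An approximate martingale}\label{sec:martingale}
Define
\[
 g(z)=2\Phi(\sqrt\delta\,z)-1,\qquad Y_m=g(S_m/\sqrt m).
\]
The function $g$ is odd and increases from $-1$ to $1$. Each of its derivatives is a polynomial times $e^{-\delta z^2/2}$, and
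\begin{equation}\label{eq:ode}
 g''(z)+\delta zg'(z)=0,\qquad g'(0)=\sqrt{2\delta/\pi},\qquad |g(z)|\leq|z|.
\end{equation}
By \eqref{eq:escape}, $Y_m$ converges almost surely to the eventual sign of the walk, which we denote by $Y_\infty\in\{-1,1\}$.

\begin{lemma}\label{lem:stopping}
For every admissible $(n,x)$ and every stopping time $\sigma\geq n$, possibly infinite,
\[
 \bigl|\E_{n,x}[Y_\sigma]-g(x/\sqrt n)\bigr|\leq C/n.
\]
\end{lemma}
\begin{proof}
Fix $m\geq n$, and put $z=S_m/\sqrt{m+1}$ and $\xi=X_{m+1}/\sqrt{m+1}$. Then
\[
 Y_{m+1}=g(z+\xi),\qquad Y_m=g\bigl(z\sqrt{1+1/m}\bigr),\qquad
 \E_{n,x}[\xi\mid\F_m]=\frac{az}{m},\qquad \xi^2=\frac1{m+1}.
\]
Since $g^{(4)}$ is bounded, Taylor's formula gives
\[
 \E_{n,x}[Y_{m+1}\mid\F_m]
 =g(z)+\frac{azg'(z)}{m}+\frac{g''(z)}{2(m+1)}+\frac{azg'''(z)}{6m(m+1)}+O(m^{-2}).
\]
On $s\geq1$, the first two derivatives of $s\mapsto g(zs)$ are bounded uniformly in $z$, because $wg'(w)$ and $w^2g''(w)$ are bounded. As $\sqrt{1+1/m}=1+1/(2m)+O(m^{-2})$,
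\[
 Y_m=g(z)+\frac{zg'(z)}{2m}+O(m^{-2}).
\]
Subtract, and use the boundedness of $g''(z)$ and $zg'''(z)$. By \eqref{eq:ode}, uniformly in $z$,
\[
 \E_{n,x}[Y_{m+1}-Y_m\mid\F_m]=\frac{g''(z)+(2a-1)zg'(z)}{2m}+O(m^{-2})=O(m^{-2}).
\]
Since $\{\sigma>m\}\in\F_m$, it follows that for every $k>n$,
\[
 \bigl|\E_{n,x}[Y_{\sigma\wedge k}-Y_n]\bigr|
 \leq\sum_{m=n}^{k-1}\bigl|\E_{n,x}[\ind_{\{\sigma>m\}}(Y_{m+1}-Y_m)]\bigr|\leq\frac Cn.
\]
Let $k\to\infty$ and use bounded convergence.
\end{proof}

For $b\in\Z$, let $Q_n^b(x)=\Pp_{n,x}(S_m\neq b\text{ for all }m\geq n)$ be the probability of avoiding $b$ forever.

\begin{corollary}\label{cor:avoid}
Uniformly over all admissible $(n,x)$ and all $b\in\Z$,
\begin{equation}\label{eq:avoid}
 Q_n^b(x)=g\left(\frac{|x|}{\sqrt n}\right)+O\left(\frac1n+\frac{|b|}{\sqrt n}\right).
\end{equation}
\end{corollary}
\begin{proof}
Let $\sigma=\inf\{m\geq n:S_m=b\}$. If $\sigma<\infty$, then $|Y_\sigma|=|g(b/\sqrt\sigma)|\leq|b|/\sqrt n$. If $\sigma=\infty$, the walk stays on its initial side of $b$, so $Y_\sigma=\sgn(x-b)\in\{-1,1\}$ by \eqref{eq:escape}. Hence $|\E_{n,x}[Y_\sigma]|$ differs from $Q_n^b(x)$ by at most $|b|/\sqrt n$. Now apply Lemma~\ref{lem:stopping}.
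\end{proof}

For $b=0$, this recovers the return probability $2\Phi(-\sqrt\delta\,|x|/\sqrt n)$ of \citet[Theorem~4.1]{Trinas}, with error $O(1/n)$ in place of $o(1)$. The error is thus smaller than the main term of \eqref{eq:avoid} even at $x=\pm1$.

\section{The last return and last visits to finite targets}\label{sec:tail}
\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Finiteness of $T_F$ and independence of $q$ were noted in Section~\ref{sec:model}. Let $m\geq2$ be even. From zero the walk moves to $\pm1$, so by \eqref{eq:avoid} and \eqref{eq:ode} the second factor in \eqref{eq:lastexit} is
\begin{equation}\label{eq:leave}
 \frac{Q_{m+1}^0(1)+Q_{m+1}^0(-1)}2
 =g\left(\frac1{\sqrt{m+1}}\right)+O\left(\frac1m\right)
 =\sqrt{\frac{2\delta}{\pi m}}+O\left(\frac1m\right).
\end{equation}
The first factor is asymptotic to $2f_a(0)m^{-a}$ by Lemma~\ref{lem:llt}. This proves \eqref{eq:local}. Since $T_0$ is finite and even, and
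\[
 \sum_{m\geq n,\ m\text{ even}}m^{-(a+1/2)}\sim\frac1\delta\,n^{-(a-1/2)},
\]
summation gives \eqref{eq:tail} for $F=\{0\}$.

Now let $F$ and $F'$ be nonempty subsets of $[-\rho,\rho]\cap\Z$, and choose $b\in F$. If $(k,x)$ is admissible with $k\geq n$ and $x\in F'$, then $Q_k^b(x)\leq C(1+\rho)/\sqrt n$ by \eqref{eq:avoid}. The Markov property at the first visit to $F'$ from time $n$ on therefore gives
\[
 \Pp(T_F\geq n)\geq\left(1-\frac{C(1+\rho)}{\sqrt n}\right)\Pp(T_{F'}\geq n).
\]
Use this with $F'=\{0\}$, and again with the two sets exchanged. For $\rho=\rho_n=o(\sqrt n)$, we find that $\Pp(T_F\geq n)/\Pp(T_0\geq n)\to1$ uniformly in $F$. This proves \eqref{eq:tail} with the stated uniformity. Finally, $\E[T_F^r]=r\int_0^\infty t^{r-1}\Pp(T_F>t)\dd t$, and by \eqref{eq:tail} this integral converges exactly when $r<a-1/2$.
\end{proof}

\section{The joint law given a late return}\label{sec:joint}
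The reflection and restart steps in this section follow \citet[Lemma~4.6 and Section~7]{Trinas}. The proof is shorter for two reasons. A Gaussian limit at a single time is enough. Also, $\Pp(E_n)$ is already known, so no separate tightness estimates are needed.

Let $G$ and $G'$ be independent standard normal variables. The next lemma is the usual characteristic-function argument, applied to the martingale of \citet{CGS} and \citet{Bercu}.

\begin{lemma}\label{lem:gaussian}
Let $n\to\infty$ along any sequence of integers. Suppose that $(n,x_n)$ is admissible, that $x_n/\sqrt n\to z$, and that the integers $k=k_n$ satisfy $k/n\to t\in(1,\infty)$. Then, under $\Pp_{n,x_n}$,
\[
 \frac{S_k}{\sqrt k}\law t^{\delta/2}z+\sqrt{\frac{t^\delta-1}{\delta}}\,G.
\]
\end{lemma}
\begin{proof}
Fix $\lambda\in\R$ and write $\E$ for $\E_{n,x_n}$. In this proof, constants may also depend on $\lambda$ and on the given sequences. For $n\leq m\leq k$, set
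\[
 \theta_m=\frac\lambda{\sqrt k}\prod_{j=m}^{k-1}\left(1+\frac aj\right)
 =\frac\lambda{\sqrt k}\left(\frac km\right)^a\bigl(1+O(1/n)\bigr)=O(n^{-1/2}).
\]
By \eqref{eq:transition}, $\E[S_{m+1}^2]=(1+2a/m)\E[S_m^2]+1$. Hence $\E[S_m^2]\leq(1+2/n)^k(x_n^2+k)=O(n)$ in this range. Given $\F_m$, the increment
\[
 \theta_{m+1}S_{m+1}-\theta_mS_m=\theta_{m+1}(X_{m+1}-aS_m/m)
\]
is centered, has variance $\theta_{m+1}^2(1-a^2S_m^2/m^2)$, and is bounded by $2|\theta_{m+1}|$. Expanding its exponential to second order, and using $\E[S_m^2]/m^2=O(1/n)$, gives
\[
 \E[e^{i\theta_{m+1}S_{m+1}}]=e^{-\theta_{m+1}^2/2}\,\E[e^{i\theta_mS_m}]+O(n^{-3/2}).
\]
By iteration,
\[
 \E[e^{i\lambda S_k/\sqrt k}]=\exp\left(i\theta_nx_n-\frac12\sum_{m=n+1}^k\theta_m^2\right)+O(n^{-1/2}).
\]
Here $\theta_nx_n\to\lambda t^{\delta/2}z$, and the sum tends to $\lambda^2\int_{1/t}^1s^{-2a}\dd s=\lambda^2(t^\delta-1)/\delta$.
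\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Fix a bounded interval $I$ and numbers $t,v>1$, and put $u=\sqrt{1-t^{-\delta}}$.

We begin with the first two coordinates. Reflecting the path after its first zero gives, for $x\neq0$ and $k\geq n$,
\[
 \Pp_{n,x}(\tau_n\leq k)=2\Pp_{n,x}(xS_k<0)+\Pp_{n,x}(S_k=0).
\]
By Lemma~\ref{lem:gaussian}, $\Pp_{n,x_n}(\tau_n\leq tn)\to2\Phi(-\sqrt\delta\,|z|/u)$ whenever $x_n/\sqrt n\to z\neq0$. Take $x_n=x_n(z)$ to be the largest integer of the parity of $n$ that does not exceed $z\sqrt n$. Conditioning on $S_n$ gives
\[
 \Pp\left(\frac{S_n}{\sqrt n}\in I,\ \tau_n\leq tn\Bigm|E_n\right)
 =\int_{\{z:\,x_n/\sqrt n\in I\}}\frac{\sqrt n\,\Pp(S_n=x_n)}{2\Pp(E_n)}\,\Pp_{n,x_n}(\tau_n\leq tn)\dd z.
\]
The fraction tends uniformly to $\sqrt{\pi\delta/8}$, by Lemma~\ref{lem:llt} and \eqref{eq:tail}. By bounded convergence, the integral tends to
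\begin{equation}\label{eq:pair}
 \sqrt{\frac{\pi\delta}2}\int_I\Phi\left(-\frac{\sqrt\delta\,|z|}{u}\right)\dd z
 =\int_I\int_{\sqrt\delta|z|/u}^\infty\frac{\sqrt\delta}{2r}\,re^{-r^2/2}\dd r\dd z
 =\Pp\left(\frac{\varepsilon UR}{\sqrt\delta}\in I,\ U\leq u\right).
\end{equation}
The last equality holds because, given $R=r$, the variable $\varepsilon UR/\sqrt\delta$ is uniform on $(-r/\sqrt\delta,r/\sqrt\delta)$. Note that $U\leq u$ is equivalent to $(1-U^2)^{-1/\delta}\leq t$.

For the third coordinate, let $m\to\infty$ through even integers and put $k=\lfloor vm\rfloor+1$. The Markov property, Corollary~\ref{cor:avoid} and Lemma~\ref{lem:gaussian} give
\begin{equation}\label{eq:restart}
\begin{split}
 \Pp_{m,0}(T_0\leq vm)&=\E_{m,0}[Q_k^0(S_k)]=\E_{m,0}\bigl[g(|S_k|/\sqrt k)\bigr]+O(1/m)\\
 &\longrightarrow\Pp\bigl(|G'|\leq\sqrt{v^\delta-1}\,|G|\bigr)=\Pp(A^{-1/\delta}\leq v).
\end{split}
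\end{equation}
Here we used that $G^2/(G^2+G'^2)$, the squared cosine of a uniform angle, has the arcsine law.

Finally, the Markov property at $\tau_n$ gives
\begin{align*}
 &\Pp(S_n/\sqrt n\in I,\ \tau_n\leq tn,\ T_0\leq v\tau_n\mid E_n)\\
 &\qquad=\sum_{n\leq m\leq tn,\ m\text{ even}}\Pp(S_n/\sqrt n\in I,\ \tau_n=m\mid E_n)\,\Pp_{m,0}(T_0\leq vm).
\end{align*}
As $n\to\infty$, the last factor tends to the limit in \eqref{eq:restart} uniformly over even $m\geq n$. The sum therefore tends to the product of that limit and \eqref{eq:pair}. Thus the mass of each box $I\times[1,t]\times[1,v]$ converges to its mass under the law on the right of \eqref{eq:joint}. That law is a probability measure on $\R\times[1,\infty)^2$, and the boxes exhaust this space. Hence the conditional laws are tight and their distribution functions converge, which proves \eqref{eq:joint}.
\end{proof}

\section{Further questions}
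The relative error in \eqref{eq:leave} is $O(m^{-1/2})$. The problem of error bounds in \eqref{eq:tail}, raised by \citet{Trinas}, is thereby reduced to finding a rate of convergence for the single sequence $m^a\Pp(S_m=0)$, $m$ even. Our comparison of targets concerns tails, and does not give the point probabilities of $T_F$ for general $F$. Nor does it cover targets at distance of order $\sqrt n$, where the error in \eqref{eq:avoid} is no longer small.

\appendix
\section{The local estimate near the origin}\label{app:local}
The bound on differences below, and its proof, are due to \citet[Proposition~2.1]{TV}. Near the origin, a simple average can replace their interpolation argument.

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Put $\mu_n(x)=\Pp(S_n=x)$ and $d_n(x)=\mu_n(x+1)-\mu_n(x-1)$. By \eqref{eq:transition}, for $n\geq1$ and all $x\in\Z$,
\[
 \mu_{n+1}(x)=\frac12\left(1+\frac{a(x-1)}n\right)\mu_n(x-1)+\frac12\left(1-\frac{a(x+1)}n\right)\mu_n(x+1).
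\]
Taking differences,
\[
 d_{n+1}(x)=\frac12\left(1+\frac{a(x-2)}n\right)d_n(x-1)+\frac12\left(1-\frac{a(x+2)}n\right)d_n(x+1).
\]
The left side vanishes unless $|x|\leq n+2$. For such $x$ and $n\geq4a/(1-a)$, the two coefficients are nonnegative and sum to $1-2a/n$. Hence $\|d_{n+1}\|_\infty\leq(1-2a/n)\|d_n\|_\infty$ for these $n$, and so $\|d_n\|_\infty\leq Cn^{-2a}$.

Fix $\eta>0$. The interval $[-\eta n^a,\eta n^a]$ contains $\eta n^a+O(1)$ integers of the parity of $n$. For large $n$ these include every $x$ in the statement. At each of them, $\mu_n$ differs from its average over all of them by at most $C\eta n^{-a}$. Thus, uniformly in $x$,
\[
 \left|n^a\mu_n(x)-\frac{\Pp(|S_n|\leq\eta n^a)}{\eta+O(n^{-a})}\right|\leq C\eta.
\]
By Proposition~\ref{prop:known}, the fraction tends to $\Pp(|\LL|\leq\eta)/\eta$ as $n\to\infty$, and this tends to $2f_a(0)$ as $\eta\downarrow0$.
\end{proof}

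\end{document}
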